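\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\etal}{et~al.}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\def\F{\mathcal F}

\begin{document}

\title{\bf Piercing homothets of a convex body in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $C$ in $\RR^d$, let $\alpha(C)$ and $\beta(C)$ be the
smallest factors by which the packing number bounds the transversal number in
all families of translates and of homothets of $C$, respectively.
Dumitrescu and Jiang proved that $\beta(C) = O(6^d\log d)$,
and known volume inequalities give $\beta(C) \le 5.83^{d+o(d)}$.

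We prove that $\alpha(C)\le\beta(C) = O(4^d d\log d)$ for every $C$.
The main step is to cover the difference body $C-C$ by $O(4^d d\log d)$
translates of $C$, which is optimal up to a polynomial factor.
A smaller base than $4$ for $\alpha(C)$ would improve the Minkowski--Hlawka
bound exponentially for translative packings of simplices.
We also raise the lower bound, by showing that $\alpha(\Delta)\ge 2.85^d$ for a
simplex $\Delta$ when $d$ is large.
For centrally symmetric bodies, we determine the worst-case exponential rates
of the covering problem, $3^{d+o(d)}$, and of the transversal number of
pairwise-intersecting homothets, $2^{d+o(d)}$.
\end{abstract}

\section{Introduction}

By a \emph{convex body} we mean a compact convex subset of $\RR^d$ that has
interior points. A \emph{homothet} of a convex body $C$ is a set $x+\lambda C$
with $\lambda>0$. For a family $\F$ of convex bodies, the
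\emph{packing number} $\nu(\F)$ is the size of a largest subfamily with
pairwise-disjoint members, and the \emph{transversal number} $\tau(\F)$ is the
size of a smallest point set that meets, or \emph{pierces}, all members.
Disjoint members need different points, so $\nu(\F)\le\tau(\F)$.

For translates and homothets of one body, there is also an inequality in the
other direction. Its best constants are
$$
\alpha(C)=\sup_{\F_t}\frac{\tau(\F_t)}{\nu(\F_t)}
\quad\textrm{and}\quad
\beta(C)=\sup_{\F_h}\frac{\tau(\F_h)}{\nu(\F_h)},
$$
the suprema being taken over finite nonempty families $\F_t$ of translates and
$\F_h$ of homothets of $C$. Restricting to pairwise-intersecting families gives
two further numbers, $\alpha_1(C)$ and $\beta_1(C)$. All four are affine
invariants of $C$. Finiteness is no real restriction: by compactness of
$(\RR^d\cup\{\infty\})^k$, a family of compact sets can be pierced by $k$
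points whenever each of its finite subfamilies can.

Gr\"unbaum~\cite{Gr59} bounded $\alpha_1(C)$ and $\beta_1(C)$ in terms of the
dimension; the early work on this Gallai-type problem is surveyed
in~\cite{DGK63}. Karasev~\cite{Ka00} obtained the sharp planar bound
$\alpha_1(C)\le3$. For arbitrary packing numbers, Kim \etal~\cite{KNPS06}
proved that $\alpha(C)\le 2^{d-1}d^d$. Dumitrescu and Jiang~\cite{DJ11} and,
independently, Nasz\'odi and Taschuk~\cite{NT10} then showed that the largest
values of $\alpha(C)$ and $\beta(C)$ grow exponentially with $d$.
This paper is about the base of the exponential.

\paragraph{Definitions.}

We write $|A|$ for the volume of a set $A\subseteq\RR^d$, and $\one_A$ for its
indicator function. Sums and differences of sets are taken in the sense of
Minkowski; in particular $C-C=\{a-b\mid a,b\in C\}$ is the
\emph{difference body} of $C$. The least number of translates of $C$ that cover
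$A$ is $\kappa(A,C)$, and the largest density of a packing of $\RR^d$ by
translates of $C$ is $\delta_T(C)$. The letter $\Delta$ stands for a
$d$-dimensional simplex, for which $|\Delta-\Delta|={2d\choose d}|\Delta|$
\cite{RS57}. For $d\ge3$, put
$$
\rho_d=d\ln d+d\ln\ln d+5d.
$$
By theorems of Rogers~\cite{Ro57} and of Rogers and Zong~\cite{RZ97}, every
compact convex set $A$ and every convex body $C$ in $\RR^d$, $d\ge3$, satisfy
\begin{equation}\label{eq:rz}
\kappa(A,C)\le\frac{|A-C|}{|C|}\cdot\rho_d.
\end{equation}

\paragraph{Main results.}

Dumitrescu and Jiang~\cite{DJ11} proved that $\alpha(C)\le d(d+1)^{d-1}$ and
that $\beta(C)\le\kappa(C-C,C)$. With a covering estimate recorded
in~\cite{DGK63}, the second inequality gives $\beta(C)=O(6^d\log d)$.
Nasz\'odi and Taschuk~\cite{NT10} stated the bound
$\beta(C)\le\rho_d\,|2C-C|/|C|$. The recent proof of Godbersen's conjecture by
Kotrbat\'y and Mouamine~\cite{KM26} implies that
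$$
\frac{|2C-C|}{|C|}\le\sum_{k=0}^d{d\choose k}^2 2^k=(3+2\sqrt2)^{d-o(d)},
$$
with equality for simplices. So the volume ratio leads to the base
$3+2\sqrt2\approx5.83$ and no further. We know of no better earlier bound in
high dimensions, even for translates. Our main theorem lowers the base to $4$:

\begin{theorem}\label{thm:main}
Let $\F$ be a finite family of homothets of a convex body $C$ in $\RR^d$,
$d\ge3$. Then
$$
\tau(\F)\le 4^d\,(d\ln d+d\ln\ln d+5d)\cdot\nu(\F).
$$
Moreover, for every $d\ge1$, there is a measure on $\RR^d$ of total mass at most
$4^d\cdot\nu(\F)$ that gives mass at least $1$ to each member of $\F$.
\end{theorem}

Theorem~\ref{thm:main} comes from the following result, which determines the
exponential rate of the underlying covering problem:

\begin{theorem}\label{thm:cover}
Every convex body $C$ in $\RR^d$, $d\ge3$, satisfies
$\kappa(C-C,C)\le4^d\rho_d$.
Since $\kappa(\Delta-\Delta,\Delta)\ge{2d\choose d}$, it follows that
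$$
\max_C\,\kappa(C-C,C)=4^{d+O(\log d)}.
$$
\end{theorem}

The proof builds on an energy inequality that Gorodzha~\cite{Go26} used to
obtain the optimal exponential rate in Hadwiger's covering conjecture.
His covering bound, applied to the set $C-C$, gives the ratio $|2C-C|/|C|$
again. The new step is Lemma~\ref{lem:difference}, which treats the two terms of
a difference $A-B$ separately.

The base $4$ in Theorem~\ref{thm:main} cannot be lowered without progress on a
classical packing problem. It is shown in~\cite[Theorem~5]{DJ11} that
$\alpha(C)\ge1/\delta_T(C)$. Also, translates of $\Delta$ form a packing exactly
when the corresponding translates of $\frac12(\Delta-\Delta)$ do. Hence a bound
$\alpha(\Delta)\le(4-\epsilon)^d$ would imply
$$
\delta_T(\Delta-\Delta)=2^{-d}{2d\choose d}\,\delta_T(\Delta)
\ge\frac{(1-\epsilon/4)^{-d}}{2d+1}\cdot2^{-d}.
$$
This exceeds the Minkowski--Hlawka bound $2^{-d}$ by an exponential factor, and
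to our knowledge no such packing is known.

We turn to unconditional lower bounds. The one given in~\cite{DJ11} is about
$1.51^d$, for balls. For simplices, the inequality $\alpha(C)\ge1/\delta_T(C)$
yields $2^{d-o(d)}$. It yields about $2.3^d$ if one inscribes a ball in
$\Delta-\Delta$ and applies the sphere packing bound of~\cite{KL78}, as is done
for the cross-polytope in~\cite{FFV15}. The next theorem improves these
estimates, although it does not reach the base $4$:

\begin{theorem}\label{thm:lower}
If $d$ is sufficiently large, then
$\beta(\Delta)\ge\alpha(\Delta)\ge2.85^d$.
\end{theorem}

For a centrally symmetric convex body $S$, the known upper bound is
$\beta_1(S)\le\beta(S)\le\kappa(S-S,S)\le3^d\rho_d$ \cite{DJ11,NT10}.
Our last theorem shows that the base $3$ is correct for the covering problem,
and that the correct base for Gr\"unbaum's problem is $2$:

\begin{theorem}\label{thm:symm}
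Let $d\ge3$.
\begin{enumerate}
\item[\textup{(i)}]
Every centrally symmetric convex body $S$ in $\RR^d$ satisfies
$\beta_1(S)=O(2^dd^2\log^2d)$.
\item[\textup{(ii)}]
There is a centrally symmetric convex body $S$ in $\RR^d$ with
$\alpha_1(S)\ge2^{d-2}$ and $\kappa(S-S,S)\ge3^{d-1}$.
\end{enumerate}
\end{theorem}

The construction for (ii) adapts the perturbed cube of Gerencs\'er and
Harangi~\cite{GH19}. The lower bound $2^{d-2}$ can also be deduced from their
theorem on acute sets by an argument in~\cite{NT10}.
Table~\ref{tab1} collects the exponential rates. In small dimensions, the bounds
of~\cite{KNPS06,DJ11} remain better than ours.

\begin{table}[htbp]
\centering
\begin{tabular}{ll|lr|lr}
\hline
\textsl{Convex body $C$} & \textsl{Quantity}
 & \multicolumn{2}{c|}{\textsl{lower}} & \multicolumn{2}{c}{\textsl{upper}}\\
\hline
arbitrary & $\alpha(C)$, $\beta(C)$
 & $2.85$ & T\ref{thm:lower} & $4$ & T\ref{thm:main}\\
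arbitrary & $\kappa(C-C,C)$
 & $4$ & \cite{RS57} & $4$ & T\ref{thm:cover}\\
\hline
centr.~symm. & $\alpha(C)$, $\beta(C)$
 & $2$ & \cite{GH19}, T\ref{thm:symm} & $3$ & \cite{DJ11,NT10}\\
centr.~symm. & $\kappa(C-C,C)$
 & $3$ & T\ref{thm:symm} & $3$ & \cite{DGK63}\\
centr.~symm. & $\alpha_1(C)$, $\beta_1(C)$
 & $2$ & \cite{GH19}, T\ref{thm:symm} & $2$ & T\ref{thm:symm}\\
\hline
\end{tabular}
\caption{\small An entry $c$ stands for a bound $c^{d+o(d)}$ on the maximum of
the quantity over all bodies of the given type in $\RR^d$.}
\label{tab1}
\end{table}

\section{Upper bound for homothets of an arbitrary convex body in $\RR^d$}
\label{sec:upper}

This section contains the proofs of Theorems~\ref{thm:main}
and~\ref{thm:cover}. Fix a convex body $C$ in $\RR^d$, and let
$$
g(x)=|C\cap(C+x)|
$$
be its covariogram, which is an even continuous function. The first lemma is due
to Gorodzha~\cite[proof of Proposition~1]{Go26}; we include the short argument.

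\begin{lemma}[Gorodzha~\cite{Go26}]\label{lem:energy}
On every nonempty compact set $A\subset\RR^d$ there is a Borel probability
measure $\sigma$ such that
$$
\int g(u-a)\,d\sigma(u)\ge\frac{|C|^2}{|A+C|}
\qquad\textrm{for all } a\in A.
$$
\end{lemma}

\begin{proof}
The probability measures on $A$ form a weakly compact set, so one of them,
$\sigma$, minimizes the energy
$$
E(\sigma)=\iint g(u-u')\,d\sigma(u)\,d\sigma(u')
=\int_{\RR^d}\Bigl(\int\one_C(y-u)\,d\sigma(u)\Bigr)^2dy.
$$
The function of $y$ in parentheses has integral $|C|$ and vanishes outside
$A+C$. The Cauchy--Schwarz inequality gives $E(\sigma)\ge|C|^2/|A+C|$.
For $a\in A$, let $\sigma_t$ be the mixture of $\sigma$, with weight $1-t$, and
the unit mass at $a$, with weight $t$. The right derivative of $E(\sigma_t)$ at
$t=0$ equals $2\int g(u-a)\,d\sigma(u)-2E(\sigma)$. It is nonnegative because
$\sigma$ is a minimizer.
\end{proof}

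The next lemma is the key to our bound. It says that a random translate of $C$
can cover each point of a difference set $A-B$ with a probability that depends
only on $|A+C|$ and $|B+C|$.

\begin{lemma}\label{lem:difference}
For any two nonempty compact sets $A,B\subset\RR^d$, there is a random point
$z\in\RR^d$ such that
$$
\Pr[\,x\in z+C\,]\ge\frac{|C|}{|A+C|}\cdot\frac{|C|}{|B+C|}
\qquad\textrm{for all } x\in A-B.
$$
In particular, for $A=B=C$ this probability is at least $4^{-d}$.
\end{lemma}

\begin{proof}
Choose $u$ according to the measure $\sigma$ of Lemma~\ref{lem:energy}.
Independently, choose $y$ uniformly from $B+C$. Set $z=u-y$.

Let $x=a-b$ with $a\in A$ and $b\in B$. Then $x\in z+C$ if and only if
$y\in b+C+(u-a)$. Since $b+C\subseteq B+C$, for a fixed $u$ the points
$y\in B+C$ with this property fill a volume of at least
$$
\bigl|(b+C)\cap\bigl(b+C+(u-a)\bigr)\bigr|=g(u-a).
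$$
Averaging over $u$ and using Lemma~\ref{lem:energy}, we get
$$
\Pr[\,x\in z+C\,]\ge\frac{1}{|B+C|}\int g(u-a)\,d\sigma(u)
\ge\frac{|C|^2}{|A+C|\,|B+C|}.
$$
The last assertion holds because $C+C=2C$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cover}.}

We pass from one random translate to a covering in the manner of
Rogers~\cite{Ro57}. Let $0<\epsilon<1$, and put
$$
D=(1+\epsilon)C-(1+2\epsilon)C
\quad\textrm{and}\quad
N=(2+\epsilon)^d(2+2\epsilon)^d.
$$
By Lemma~\ref{lem:difference} with $A=(1+\epsilon)C$ and $B=(1+2\epsilon)C$,
there is a random translate $z+C$ that contains each point of $D$ with
probability at least $1/N$. Integrating this probability over $D$ shows that
$|D|\le N|C|$. Take
$$
m=\bigl\lceil N\ln(N\epsilon^{-d})\bigr\rceil
$$
independent copies $z_1,\ldots,z_m$ of $z$. The part of $D$ outside all the
translates $z_i+C$ has expected volume at most
$$
|D|\,(1-1/N)^m<N|C|\,e^{-m/N}\le\epsilon^d|C|.
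$$
Fix $z_1,\ldots,z_m$ for which this part has volume less than $\epsilon^d|C|$.

Let $x\in(1+\epsilon)(C-C)$. The set $x-\epsilon C$ lies in $D$ and has volume
$\epsilon^d|C|$, so it meets some $z_i+C$. Thus $x\in z_i+(1+\epsilon)C$.
After scaling by $1/(1+\epsilon)$, we obtain $\kappa(C-C,C)\le m$.

It remains to choose $\epsilon$. Put $L=\ln d$, $\epsilon=1/(3dL)$, and
$s=1/(2L)$. Then $N\le4^de^{3\epsilon d/2}=4^de^s$. For $d\ge3$ we have
$s<0.456$, which gives $e^s\le1+1.27s$ and $\ln12+s/d<2.64$. Therefore
$$
m\le4^dd\,(1+1.27s)(L+\ln L+2.64)+1.
$$
The product $s(L+\ln L+2.64)$ decreases in $L$ for $L\ge1$, and it is less than
$1.75$ at $L=\ln3$. Hence
$$
m\le4^dd\,(L+\ln L+4.87)+1\le4^d\rho_d.
$$
Finally, comparing volumes gives
$\kappa(\Delta-\Delta,\Delta)\ge{2d\choose d}\ge4^d/(2d+1)$.
Theorem~\ref{thm:cover} is proved.

\paragraph{Proof of Theorem~\ref{thm:main}.}

We use the greedy decomposition of~\cite{KNPS06,DJ11,NT10}. Select a smallest
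member of $\F$, remove it together with all members that meet it, and repeat
until nothing is left. The selected members are pairwise disjoint, so there are
at most $\nu(\F)$ rounds. It suffices to handle the members removed in one
round.

After a translation and a scaling, the selected member is $C$ itself. A removed
member has ratio $\lambda\ge1$ and contains a point $p\in C$. Shrinking it toward
$p$ by the factor $1/\lambda$, we see that it contains a translate $y+C$ through
$p$. Then $y\in C-C$, and by symmetry $-y\in C-C$. Note that
\begin{equation}\label{eq:dual}
-y\in z+C\iff-z\in y+C.
\end{equation}
By Theorem~\ref{thm:cover}, there is a set $Z$ of at most $4^d\rho_d$ points
with $C-C\subseteq Z+C$. By~\eqref{eq:dual}, the set $-Z$ pierces every member
removed in this round. This gives the first assertion.

For the second, let $z$ be the random point of Lemma~\ref{lem:difference} for
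$A=B=C$. By~\eqref{eq:dual}, each removed member contains $-z$ with probability
at least $4^{-d}$. Multiply the distribution of $-z$ by $4^d$, and add these
measures over all rounds. Theorem~\ref{thm:main} is proved.

\section{Lower bound for translates of a simplex}
\label{sec:lower}

Here we establish Theorem~\ref{thm:lower}. The translation vectors will fill a
set of large volume, which forces a large transversal number. To bound the
packing number, we embed $\ell_1$ distances in a Hilbert space and apply a bound
for spherical codes.

The Hilbert space has infinite dimension, so we need a version of the bound of
Kabatjanski\u{\i} and Leven\v{s}te\u{\i}n~\cite{KL78} that allows extra
coordinates. The proof uses their choice of polynomial.

\begin{lemma}\label{lem:code}
Let $d$ be sufficiently large, and let $\mathcal H$ be a real Hilbert space.
Let $v_i=(u_i,w_i)\in\RR^d\oplus\mathcal H$, $1\le i\le m$, satisfy
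$$
\|u_i\|=1,\qquad\|v_i\|^2\le3,\qquad
\langle v_i,v_j\rangle\le0.219\quad\textrm{for } i\ne j.
$$
Then $m\le6000\cdot1.07^d$.
\end{lemma}

\begin{proof}
Let $P_0,P_1,\ldots$ be the orthonormal polynomials, with positive leading
coefficients, for the weight $(1-s^2)^{(d-3)/2}$ on $[-1,1]$. These Gegenbauer
polynomials satisfy the recurrence~\cite{Sz75}
$$
sP_r(s)=a_rP_{r+1}(s)+a_{r-1}P_{r-1}(s),\qquad
a_r=\sqrt{\frac{(r+1)(r+d-2)}{(2r+d)(2r+d-2)}},
$$
where $P_{-1}=0$. For each $r$, the matrix
$\bigl(P_r(\langle u_i,u_j\rangle)\bigr)_{i,j}$ is positive
semidefinite~\cite{Sc42}.

Let $k=\lfloor d/80\rfloor$, and let $\zeta$ be the largest zero of $P_{k+1}$.
By the recurrence, $\zeta$ is the largest eigenvalue of the symmetric
tridiagonal matrix with zero diagonal and off-diagonal entries
$a_0,\ldots,a_{k-1}$. Test this matrix on the indicator vector of its last
$q=\lfloor\sqrt d\rfloor$ coordinates. Since $a_r\to9/82$ when $r/d\to1/80$,
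$$
\zeta\ge\frac2q\sum_{r=k-q+1}^{k-1}a_r=\frac9{41}-o(1).
$$
Thus $\zeta\ge0.2195$ for large $d$.

Define $Q(s)=\sum_{r=0}^kP_r(\zeta)P_r(s)$, and let $K$ be the matrix with
entries $K_{ij}=Q(\langle u_i,u_j\rangle)$. By interlacing of zeros,
$P_r(\zeta)>0$ for $r\le k$. So $K$ is positive semidefinite, and its diagonal
entries equal $Q(1)>0$. Each row of $K$ lists the values at $u_1,\ldots,u_m$ of
a polynomial of degree at most $k$ in $d$ variables. Hence the rank of $K$ is at
most ${d+k\choose k}$, and the Cauchy--Schwarz inequality for its eigenvalues
gives
\begin{equation}\label{eq:rank}
\sum_{i,j}K_{ij}^2\ge\frac{(\tr K)^2}{{d+k\choose k}}
=\frac{m^2Q(1)^2}{{d+k\choose k}}.
\end{equation}

The Christoffel--Darboux formula reads
$(s-\zeta)Q(s)=a_kP_k(\zeta)P_{k+1}(s)$. Therefore the matrix with entries
$(\langle u_i,u_j\rangle-\zeta)K_{ij}$ is positive semidefinite. By the Schur
product theorem, so is the matrix with entries $\langle w_i,w_j\rangle K_{ij}$.
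Their sum $M$ has entries $(\langle v_i,v_j\rangle-\zeta)K_{ij}$, and
$$
0\le\tr(MK)=\sum_{i,j}\bigl(\langle v_i,v_j\rangle-\zeta\bigr)K_{ij}^2
\le3m\,Q(1)^2-(\zeta-0.219)\sum_{i,j}K_{ij}^2.
$$
With~\eqref{eq:rank}, this yields $m\le6000{d+k\choose k}$.
Finally, the binomial theorem gives
${d+k\choose k}(80/81)^d(1/81)^k\le1$, so
\[
{d+k\choose k}\le\Bigl(\frac{81}{80}\cdot81^{1/80}\Bigr)^d\le1.07^d.
\qedhere
\]
\end{proof}

We now describe the embedding, which is the usual one of the line into $L^2$,
centered at the logistic distribution. Let
$$
F(x)=\frac1{1+e^{-x}},\qquad f=F'=F(1-F),\qquad
h_x=\one_{[x,\infty)}-F\in L^2(\RR).
$$

\begin{lemma}\label{lem:logistic}
For all $x,y\in\RR$,
$$
\|h_x-h_y\|^2=|x-y|,\qquad
\|h_x\|^2=-\ln f(x)-1,\qquad
\Bigl\langle h_x,\frac f{\|f\|}\Bigr\rangle=\sqrt6\Bigl(\frac12-F(x)\Bigr).
$$
\end{lemma}

\begin{proof}
The function $|h_x-h_y|$ is the indicator of the interval between $x$ and $y$,
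which gives the first identity. Since $F^2=F-f$ and $(1-F)^2=(1-F)-f$,
$$
\int_{-\infty}^xF^2=-\ln(1-F(x))-F(x),\qquad
\int_x^\infty(1-F)^2=-\ln F(x)-(1-F(x)).
$$
Their sum is $\|h_x\|^2$, which gives the second. For the third, we have
$\langle h_x,f\rangle=1-F(x)-\frac12$ and
$\|f\|^2=\int_0^1s(1-s)\,ds=\frac16$.
\end{proof}

For $x\in\RR^d$, put
$$
H_x=(h_{x_1},\ldots,h_{x_d})\in L^2(\RR)^d,\qquad
U_x=\sqrt6\,\Bigl(\frac12-F(x_1),\ldots,\frac12-F(x_d)\Bigr)\in\RR^d.
$$
In each copy of $L^2(\RR)$, split off the line spanned by $f$. This identifies
$L^2(\RR)^d$ with $\RR^d\oplus\mathcal H$ for a Hilbert space $\mathcal H$.
By Lemma~\ref{lem:logistic}, the first component of $H_x$ is $U_x$, and
\begin{equation}\label{eq:embed}
\|H_x-H_y\|^2=\|x-y\|_1,\qquad
\prod_{i=1}^df(x_i)=e^{-d-\|H_x\|^2}.
\end{equation}
Let $\eta=d^{2/3}$ and $\ell=0.891d$, and define
\begin{align*}
A&=\Bigl\{x\in\RR^d \Bigm| \Bigl|\sum_ix_i\Bigr|\le\eta,\ \
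 \bigl|\|H_x\|^2-d\bigr|\le\eta,\ \
 \bigl|\|U_x\|^2-d/2\bigr|\le\eta\Bigr\},\\
\Delta&=\Bigl\{y\in\RR^d \Bigm| y_1,\ldots,y_d\ge0,\ \ \sum_iy_i\le\ell\Bigr\}.
\end{align*}
Our family is $\F=\{x+\Delta\mid x\in A\}$.

We first bound $\tau(\F)$ from below. If $X$ is a real random variable with
density $f$, then $F(X)$ is uniform on $(0,1)$. So the variables $X$,
$-\ln f(X)-1$, and $6(\frac12-F(X))^2$ have finite variances, and their means
are $0$, $1$, and $\frac12$. By Chebyshev's inequality, a vector of $d$
independent copies of $X$ lies in $A$ with probability at least $\frac12$ when
$d$ is large. By~\eqref{eq:embed}, its density on $A$ is at most $e^{-2d+\eta}$.
Hence $|A|\ge\frac12e^{2d-\eta}$. On the other hand,
$|\Delta|=\ell^d/d!\le(0.891e)^d$. A point $z$ pierces $x+\Delta$ only if
$x\in z-\Delta$, and therefore
\begin{equation}\label{eq:tau}
\tau(\F)\ge\frac{|A|}{|\Delta|}\ge\frac12\,e^{-\eta}\Bigl(\frac e{0.891}\Bigr)^d.
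\end{equation}

We next bound $\nu(\F)$ from above. Let $x,y\in A$, and suppose that $x+\Delta$
and $y+\Delta$ are disjoint. The coordinatewise maximum of $x$ and $y$ is not in
both simplices. So one of the sums $\sum_i\max(x_i-y_i,0)$ and
$\sum_i\max(y_i-x_i,0)$ exceeds $\ell$. These sums differ by at most $2\eta$,
and they add up to $\|x-y\|_1$. Thus $\|x-y\|_1>2\ell-2\eta$.
By~\eqref{eq:embed},
$$
\langle H_x,H_y\rangle
=\tfrac12\bigl(\|H_x\|^2+\|H_y\|^2-\|x-y\|_1\bigr)\le0.109d+2\eta.
$$
Put $v_x=H_x/\|U_x\|$. Its first component is a unit vector, and for large $d$,
$$
\|v_x\|^2\le\frac{d+\eta}{d/2-\eta}\le3,\qquad
\langle v_x,v_y\rangle\le\frac{0.109d+2\eta}{d/2-\eta}\le0.219.
$$
Lemma~\ref{lem:code} now gives
\begin{equation}\label{eq:nu}
\nu(\F)\le6000\cdot1.07^d.
\end{equation}

By compactness, some finite subfamily of $\F$ satisfies~\eqref{eq:tau}, and it
also satisfies~\eqref{eq:nu}. Since $e/(0.891\cdot1.07)>2.851$ and $\eta=o(d)$,
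we conclude that $\alpha(\Delta)\ge2.85^d$ for large $d$. All simplices are
affinely equivalent, so Theorem~\ref{thm:lower} is proved.

\section{Upper and lower bounds for a centrally symmetric convex body in $\RR^d$}
\label{sec:symm}

We take the two parts of Theorem~\ref{thm:symm} in turn. All bodies called $S$
are centered at the origin.

\paragraph{Proof of Theorem~\ref{thm:symm} (i).}

We sort the homothets by size, as Arman, Bondarenko, and Prymak~\cite{ABP24} do
for Euclidean balls. Let $\F$ be a finite family of pairwise-intersecting
homothets $x+rS$. We may assume that a smallest member is $S$ itself. Put
$r_j=(1+1/d)^j$ and $J=\lceil(d+1)\ln d\rceil$, so that $r_J\ge d$.

For $0\le j<J$, let $A_j$ be the set of centers of the members with
$r_j\le r<r_{j+1}$, and suppose that it is nonempty. These members intersect
pairwise, so $A_j-A_j\subseteq2r_{j+1}S$. The convex body $K=\conv A_j+r_jS$
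thus satisfies $\frac12(K-K)\subseteq(r_j+r_{j+1})S$. By the Brunn--Minkowski
inequality,
$$
|K|\le\bigl|\tfrac12(K-K)\bigr|\le(2+1/d)^d\,|r_jS|.
$$
By~\eqref{eq:rz}, the set $A_j$ is covered by at most $(2+1/d)^d\rho_d$
translates of $r_jS$. Since $S$ is symmetric, the centers of these translates
pierce all members of this size class.

Every remaining member has $r\ge d$ and meets $S$. It therefore contains a
translate of $dS$ that meets $S$, and the center of this translate lies in
$(d+1)S$. By~\eqref{eq:rz}, at most $(2+1/d)^d\rho_d$ translates of $dS$ cover
$(d+1)S$, and their centers pierce the remaining members. Altogether,
$$
\tau(\F)\le(J+1)(2+1/d)^d\rho_d=O(2^dd^2\log^2d).
$$

\paragraph{Proof of Theorem~\ref{thm:symm} (ii).}

Let
$$
S=\{(u,t)\in\RR^{d-1}\times\RR\mid\|u\|_\infty+t^2\le1\}.
$$
As in~\cite{GH19}, we start from a grid in $\RR^{d-1}$ and lift its points to
heights of very different sizes.

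We first show that $\kappa(S-S,S)\ge3^{d-1}$. List the vectors
$v\in\{-1,0,1\}^{d-1}$ so that the number of nonzero entries never decreases.
Let $t_v=3^{-j}$ if $v$ is the $j$th vector, and let
$p_v=((1-t_v^2)v,\,t_v)\in S$. Suppose that $v$ comes before $w$. There is an
index $i$ with $w_i\ne0$ and $v_i\ne w_i$, since otherwise the ordering would
force $v=w$. The $i$th coordinates of $p_v$ and $p_w$ then differ by at least
$1-t_w^2$, while $(t_v-t_w)^2\ge4t_w^2$. Hence $p_v-p_w\notin S$. It follows
that no translate of $S$ contains two of the $3^{d-1}$ points $2p_v$, all of
which lie in $2S=S-S$.

We next show that $\alpha_1(S)\ge2^{d-2}$. List the vectors
$v\in\{-1,1\}^{d-1}$ in any order, and now let $t_v=10^{-j}$ for the $j$th one.
Consider the translates
$$
S_v=\bigl((1-t_v^2/2)v,\,t_v\bigr)+S.
$$
For $|t-t_v|\le1$, the section of $S_v$ at height $t$ is the cube with center
$(1-t_v^2/2)v$ and half side length $1-(t-t_v)^2$. For $v\ne w$, the two centers
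are at distance $2-(t_v^2+t_w^2)/2$ in the maximum norm. So the sections of
$S_v$ and $S_w$ at height $t$ meet if and only if
\begin{equation}\label{eq:meet}
(t-t_v)^2+(t-t_w)^2\le(t_v^2+t_w^2)/2.
\end{equation}
This holds for $t=(t_v+t_w)/2$, so the translates intersect pairwise.

If $t_v>t_w$, then~\eqref{eq:meet} implies $(t-t_v)^2\le0.505\,t_v^2$, so $t$
lies in the interval $I_v=(0.28\,t_v,\,1.72\,t_v)$. These intervals are pairwise
disjoint. A point common to three translates would have its height in the
intervals of the two highest ones, which is impossible. Each point therefore
pierces at most two of the $2^{d-1}$ translates. Theorem~\ref{thm:symm} is
proved.

\section{Conclusion}

Theorem~\ref{thm:cover} and Theorem~\ref{thm:symm} (ii) show that the inequality
$\beta(C)\le\kappa(C-C,C)$ gives exactly the base $4$ for arbitrary bodies and
the base $3$ for centrally symmetric ones. We have not determined the base for
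the ratio $\tau/\nu$ itself. For arbitrary bodies it lies between $2.85$ and
$4$, and the natural guess is that Theorem~\ref{thm:main} is sharp:

\begin{conjecture}\label{conj:simplex}
For the simplex $\Delta$ in $\RR^d$, we have $\alpha(\Delta)=4^{d+o(d)}$.
\end{conjecture}

The conjecture is true if the Minkowski--Hlawka bound has the correct exponent
for translative packings of simplices. For centrally symmetric bodies, the base
lies between $2$ and $3$. Our methods do not address the planar question of
Kim \etal~\cite{KNPS06}, whether $\alpha(S)\le3$ for every centrally symmetric
convex body $S$ in the plane.

\begin{thebibliography}{99}

\bibitem{ABP24}
A.~Arman, A.~Bondarenko, and A.~Prymak,
On a Gallai-type problem and illumination of spiky balls and cap bodies,
preprint, 2024.

\bibitem{DGK63}
L.~Danzer, B.~Gr\"unbaum, and V.~Klee,
Helly's theorem and its relatives,
in \emph{Proc. Sympos. Pure Math.}, vol.~7, Amer. Math. Soc., 1963, 101--180.

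\bibitem{DJ11}
A.~Dumitrescu and M.~Jiang,
Piercing translates and homothets of a convex body,
\emph{Algorithmica} 61 (2011), 94--115; arXiv:0910.4172.

\bibitem{FFV15}
G.~Fejes T\'oth, F.~Fodor, and V.~V\'{\i}gh,
The packing density of the $n$-dimensional cross-polytope,
arXiv:1503.04571, 2015.

\bibitem{GH19}
B.~Gerencs\'er and V.~Harangi,
Acute sets of exponentially optimal size,
\emph{Discrete Comput. Geom.} 62 (2019), 775--780.

\bibitem{Go26}
Y.~Gorodzha,
Fractional illumination and the optimal exponential rate in Hadwiger's covering
conjecture, arXiv:2609.23913, 2026.

\bibitem{Gr59}
B.~Gr\"unbaum,
On intersections of similar sets,
\emph{Portugal. Math.} 18 (1959), 155--164.

\bibitem{KL78}
G.~A. Kabatjanski\u{\i} and V.~I. Leven\v{s}te\u{\i}n,
Bounds for packings on a sphere and in space,
\emph{Problemy Pereda\v{c}i Informacii} 14 (1978), 3--25.

\bibitem{Ka00}
R.~N. Karasev,
Transversals for families of translates of a two-dimensional convex compact
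set, \emph{Discrete Comput. Geom.} 24 (2000), 345--353.

\bibitem{KNPS06}
S.-J. Kim, K.~Nakprasit, M.~J. Pelsmajer, and J.~Skokan,
Transversal numbers of translates of a convex body,
\emph{Discrete Math.} 306 (2006), 2166--2173.

\bibitem{KM26}
J.~Kotrbat\'y and M.~A. Mouamine,
Godbersen's conjecture and the $L_p$-Rogers--Shephard inequality,
arXiv:2607.20387, 2026.

\bibitem{NT10}
M.~Nasz\'odi and S.~Taschuk,
On the transversal number and VC-dimension of families of positive homothets of
a convex body, \emph{Discrete Math.} 310 (2010), 77--82; arXiv:0907.5223.

\bibitem{Ro57}
C.~A. Rogers,
A note on coverings, \emph{Mathematika} 4 (1957), 1--6.

\bibitem{RS57}
C.~A. Rogers and G.~C. Shephard,
The difference body of a convex body, \emph{Arch. Math.} 8 (1957), 220--233.

\bibitem{RZ97}
C.~A. Rogers and C.~Zong,
Covering convex bodies by translates of convex bodies,
\emph{Mathematika} 44 (1997), 215--218.

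\bibitem{Sc42}
I.~J. Schoenberg,
Positive definite functions on spheres,
\emph{Duke Math. J.} 9 (1942), 96--108.

\bibitem{Sz75}
G.~Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th edition, Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
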